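\documentclass[11pt]{article}
\usepackage[height=22cm,width=16cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Symbolic dynamics for multi-bump magnetic fields\\ without symmetry or general position}
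\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a planar magnetic field consist of $n\ge2$ arbitrary Lipschitz bumps, supported in disjoint convex sets. We prove that its flow has symbolic dynamics and positive topological entropy at every energy at which each bump carries a simple closed trajectory, and in particular at all small energies. No symmetry, no hyperbolicity and no condition on the position of the bumps is needed. The bumps from which two tangent rays escape to infinity can be visited in any prescribed order. Examples show that this last statement fails without the rays, and also fails if the closed trajectories may intersect themselves.
\end{abstract}

\section{Introduction and results}

A particle of unit mass and charge which moves in the plane, subject to a perpendicular magnetic field of strength $B$, obeys the equation
\begin{equation}\label{eq:newton}
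\ddot q=B(q)J\dot q,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The energy $E=\frac12|\dot q|^2$ is conserved, and we write $\Phi_E$ for the flow on the energy surface $\Sigma_E\cong\bR^2\times S^1$. By a \emph{multi-bump field} we mean a sum
\begin{equation}\label{eq:field}
B=\sum_{k=1}^nB_k,\qquad n\ge2,\qquad \supp B_k\subseteq D_k,
\end{equation}
of Lipschitz functions $B_k\not\equiv0$, where the $D_k$ are pairwise disjoint compact convex sets.

Knauf, Schulz and Siburg \cite{KSS} considered rotationally symmetric bumps, at energies for which each bump has a circular orbit. Under two conditions on the arrangement of the discs $D_k$, called general position, they found a Poincar\'e map which is semi-conjugated to the full shift on $n$ symbols, and they deduced $h_{top}(\Phi_E)\ge c\sqrt E$. They expected that the symmetry could be replaced by the existence of a (hyperbolic) outermost closed orbit bounding a convex region.

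We confirm this expectation and remove general position as well. \emph{If every bump has a simple closed trajectory of energy $E$, then $\Phi_E$ has Poincar\'e maps which are semi-conjugated to full shifts on arbitrarily many symbols, and $h_{top}(\Phi_E)>0$.} The closed trajectories need not be hyperbolic, outermost or convex. They exist automatically for small $E$. So every field \eqref{eq:field} has positive entropy at all small energies (Cor.~\ref{cor:entropy}). We also obtain the bound $c\sqrt E$, in arbitrary position, if each bump either is rotationally symmetric or has a fixed sign at its rim.

These facts follow from a result on itineraries, Theorem~\ref{thm:main}. We call a bump accessible if it has two oppositely oriented tangent rays which avoid the interiors of the other $D_l$. Among the accessible bumps one can prescribe the order of the visits and, up to a bounded error, the number of revolutions during each visit. At least two bumps are always accessible, and under the hypotheses of \cite{KSS} all of them are. It is natural to ask whether all bumps can always be visited in any order. We show that this is false, even for smooth rotationally symmetric bumps.

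The following earlier work is closest to ours.
\begin{itemize}
\item Knauf and Seri \cite{KS} obtained a conjugacy for the set of all bounded orbits when each $B_k$ is a sufficiently large constant on a convex domain and no line meets three domains. Localized fields are also the subject of Schulz's thesis \cite{Sch}. To our recollection it relaxes the symmetry assumption perturbatively; we have not been able to consult its text.
\item Miranda \cite{Mi} obtained positive entropy for magnetic flows on closed surfaces by perturbing the field. Here the field is given.
\item The idea of minimizing length minus flux over boundaries of sets is due to Ta\u{\i}manov \cite{Ta}; see also \cite{CMP,ABM}. There it produces simple closed orbits.
\item Minimization on branched coverings is a standard source of chaos in the $n$-centre problem \cite{KK,BK}. Taking unions of translates of a minimizer, as we do in Prop.~\ref{prop:coil}, is a device from Aubry--Mather theory; see \cite{CL}.
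\end{itemize}

The shooting argument of \cite{KSS} relies on a second integral, which is not available here. Instead we build, for each periodic itinerary, an annulus spread over the plane and branched inside the bumps, and we minimize Ta\u{\i}manov's functional on it. The main difficulty is to show that the boundary of a minimizer cannot run backwards through the annulus for long.

Section~\ref{sec:one} contains the variational tools and the analysis of one bump. In Section~\ref{sec:sym} we state and prove the main theorem. Section~\ref{sec:concl} gives the two counterexamples.

\section{Dynamics in a single bump}\label{sec:one}

Fix $E>0$ and put $b:=-B/\sqrt{2E}$. Parametrized by arc length, the solutions of \eqref{eq:newton} with energy $E$ are the curves with signed curvature $b$. We call them \emph{trajectories}. Two trajectories with a common point and direction coincide. A segment on which $b=0$ is a trajectory in both directions, and reversing a trajectory of $b$ gives a trajectory of $-b$.

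We begin with two facts which hold for every bounded Lipschitz function $b$. For a set $W$ of locally finite perimeter and a relatively compact open set $V$ let
\[
F(W;V):=\Per(W;V)-\int_{W\cap V}b .
\]
We omit $V$ when it contains all changes under consideration, and we identify sets which differ by a null set. The functional $F$ is lower semicontinuous in $L^1$ and satisfies
\begin{equation}\label{eq:sub}
F(W\cup W';V)+F(W\cap W';V)\le F(W;V)+F(W';V),
\end{equation}
see \cite[Ch.~12]{Ma}.

An open disc $\Delta$ is \emph{small} if its radius is at most $r_0$. Here $r_0\sup|b|\le 1/100$, and $r_0$ will be decreased once more in the next proof. An arc of a trajectory which crosses a small disc is a graph of small slope, and it meets every smaller disc in an interval. The part of $\Delta$ on the left of such an arc is called a \emph{cap}. We also count $\emptyset$ and $\Delta$ as caps. By continuous dependence on initial data, the caps of $\Delta$ form a compact subset of $L^1(\Delta)$.

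\begin{lem}\label{lem:cap}
Let $W$ have finite perimeter in the small disc $\Delta$.
\begin{enumerate}
\item If $Z$ is a countable union of caps and $Z\setminus W\Subset\Delta$, then $F(W\cup Z;\Delta)\le F(W;\Delta)$.
\item If $Z$ is a countable intersection of caps and $W\setminus Z\Subset\Delta$, then $F(W\cap Z;\Delta)\le F(W;\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a nontrivial cap as $H=\Delta\cap\{y>f(x)\}$, with the origin on the arc and $|f'|\le1$. Put $t=y-f(x)$, $\kappa(x)=b(x,f(x))$ and $\nu=(f',-1)/\sqrt{1+f'^2}$, so that $\dv\nu=\kappa$. Consider the Lipschitz vector field $X=(1-t^2)\nu+u\cdot(1,f')$, where
\[
u(x,t)=\int_0^x\Big(b\big(s,f(s)+t\big)-(1-t^2)\kappa(s)-2t\sqrt{1+f'(s)^2}\Big)\,ds .
\]
Then $\dv X=b$, and on the arc $X$ is the outer normal of $H$. On $\Delta$ we have $|u|\le Kr_0|t|$ with $K$ depending only on $b$. Hence $|X|^2\le(1-t^2)^2+2K^2r_0^2t^2\le1$ if $r_0$ is small enough. If $H'$ agrees with $H$ outside a compact subset of $\Delta$, the divergence theorem gives
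\[
\int_\Delta(1_{H'}-1_H)\,b\le\Per(H';\Delta)-\Per(H;\Delta),
\]
that is, $F(H;\Delta)\le F(H';\Delta)$. The trivial caps have the same property, as one sees from $X=(\int_0^xb(s,y)\,ds,0)$ with the origin in $\Delta$.

Take $H'=W\cap H$, respectively $H'=W\cup H$, and use \eqref{eq:sub}. This proves both assertions for $Z=H$. The general case follows by induction and lower semicontinuity.
\end{proof}

A \emph{flat surface} is a surface $S'$ with a local diffeomorphism $\pi:S'\to\bR^2$. We pull back the orientation, the metric and $b$, so that trajectories, caps and $F$ are defined on $S'$.

\begin{prop}\label{prop:min}
Let $Z_0\subseteq Z_1$ be subsets of a flat surface with the following properties.
\begin{itemize}
\item Outside a compact set, $1_{Z_0}$ and $1_{Z_1}$ agree and are locally constant.
\item Some set between $Z_0$ and $Z_1$ has finite perimeter.
\item Every point lies in a small disc in which $Z_0$ is a countable union of caps and $Z_1$ is a countable intersection of caps.
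\end{itemize}
Then $F$ attains its minimum among the sets $\Omega$ with $Z_0\subseteq\Omega\subseteq Z_1$. Every minimizer is an open set bounded by finitely many disjoint simple closed trajectories, each having $\Omega$ on its left.
\end{prop}

\begin{proof}
A minimizer $\Omega$ exists by compactness and lower semicontinuity. Let $\Delta$ be one of the given discs, and let $W$ agree with $\Omega$ outside a compact subset of $\Delta$. The set $(W\cup Z_0)\cap Z_1$ is admissible, so Lemma~\ref{lem:cap} yields
\begin{equation}\label{eq:free}
F(\Omega;\Delta)\le F\big((W\cup Z_0)\cap Z_1;\Delta\big)\le F(W;\Delta).
\end{equation}
In particular $\Per(\Omega;\Delta)\le\Per(W;\Delta)+\sup|b|\cdot|\Omega\mathbin{\triangle}W|$ for all such $W$. A planar set with this property is, up to a null set, open with $C^1$ boundary \cite[Thms.~21.8 and 28.1]{Ma}. Write it locally as $\{y>f(x)\}$. By \eqref{eq:free}, $f$ is a weak solution of $(f'/\sqrt{1+f'^2})'=b(x,f)$. So $f$ is $C^2$ and its graph is a trajectory. Finally, $\partial\Omega$ is compact.
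\end{proof}

For the rest of this section $B\not\equiv0$ is supported in one compact convex set $D$. Lines which miss $\inter D$ are trajectories. Hence $D$ is locally a countable intersection of caps and can serve as $Z_1$.

A \emph{cycle} is a simple closed trajectory $c$. It lies in $\inter D$, for otherwise one of its tangent lines would miss $\inter D$ and coincide with it. We denote by $O$ the bounded open region enclosed by $c$. We put $\eps=1$ if $c$ runs counterclockwise and $\eps=-1$ otherwise.

\begin{lem}\label{lem:exist}
If $|\int_WB|>\sqrt{2E}\,\Per(W)$ for some $W\subseteq D$, then there is a cycle of energy $E$. In particular there are cycles of all small energies.
\end{lem}

\begin{proof}
Replacing $b$ by $-b$ if necessary, we have $F(W)<0$. So the minimizer from Prop.~\ref{prop:min} with $Z_0=\emptyset$ and $Z_1=D$ is nonempty.
\end{proof}

The next notion takes the place of the outermost circular orbit of \cite{KSS}.

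\begin{defin}
A cycle $c$ with a marked point $z\in O$ is an \emph{outer cycle} if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] no cycle of the opposite orientation encloses $O$;
\item[(b)] $\eps\, b(q)\ge-1/|q-z|$ for all $q\in D\setminus O$.
\end{enumerate}
The bump $B$ is \emph{tame} if it is rotationally symmetric, or if there is a smooth Jordan curve on which $B$ has no zero and outside of which $B$ does not change sign.
\end{defin}

For instance, every bump with $B\ge0$ or $B\le0$ is tame. Tameness will only be used for estimates which are uniform in $E$.

\begin{lem}\label{lem:outer}
\begin{enumerate}
\item If there is a cycle of energy $E$, then there is an outer cycle of energy $E$.
\item A tame bump has, for all small $E$, a convex cycle satisfying {\rm(b)}, where $z$ and a positive lower bound for $\dist(z,c)$ do not depend on $E$. In the symmetric case this holds for all $E\le E^\circ(B):=\max_r(rB(r))^2/2$.
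\end{enumerate}
\end{lem}

\begin{proof}
1. If no cycle satisfies (a), there are cycles $c_j$ with $O_1\subseteq O_2\subseteq\dots$ and alternating signs $\eps_j$. Let $K$ be the closure of $\bigcup O_j$. Choose a point $a$ which has a unique farthest point $q^*$ in $K$; to get one, move any point straight away from one of its farthest points. Let $q_j\in c_j$ be farthest from $a$. Then $q_j\to q^*$, and comparison with a circle gives $\eps_jb(q_j)\ge1/|q^*-a|$. This contradicts the continuity of $b$.

2. In the symmetric case take the circle about the centre $z$ whose radius is the largest $r$ with $r|b(r)|=1$. It satisfies (b), and its radius does not decrease when $E$ decreases.

In the other case let $K$ be the closed region bounded by the Jordan curve. We may assume that $b>0$ on $\partial K$ and $b\ge0$ outside $K$. We are looking for a cycle which avoids $\inter K$, so we may change $B$ there and assume $b>0$ on $K$. Let $X$ be a smooth vector field with $|X|\le1$ which is the outer normal on $\partial K$. For small $E$ we have $\dv X\le b$ on $K$, and so
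\[
F(W)\ge\int_W(\dv X-b)\ge\int_K(\dv X-b)=F(K)\qquad\text{for }W\subseteq K .
\]
If $\Omega$ minimizes $F$ among the subsets of $D$, then by \eqref{eq:sub} so does $\Omega\cup K$. The outer boundary of its component containing $\inter K$ is a counterclockwise cycle. On and outside this cycle $b\ge0$. So it is convex and satisfies (b) for any fixed $z\in\inter K$.
\end{proof}

Let $(c,z)$ be an outer cycle and $\rho=\dist(z,c)$. Choose a ray from $z$, and let $g$ be its segment between the last point on $c$ and the point on $\partial D$. In the universal covering of $\bR^2\setminus\{z\}$ the annulus $D\setminus O$ lifts to a strip. The lifts of $g$, called \emph{gates}, cut the strip into \emph{turns}. A union $Q$ of finitely many consecutive turns is a \emph{coil}. It is a topological rectangle bounded by two end gates, an inner side over $c$, and an outer side over $\partial D$.

Let $\Omega$ be an open set in a neighbourhood of $Q$ whose boundary is a one-dimensional submanifold, consisting of trajectories with $\Omega$ on their left. We call $\Omega$ \emph{minimal on $Q$} if
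\begin{itemize}
\item beyond the inner side, $\Omega$ is everything if $\eps=1$ and empty if $\eps=-1$;
\item beyond the outer side, $\Omega$ is either everything or empty;
\item no change of $\Omega$ inside $Q$ decreases $F$.
\end{itemize}
A \emph{crossing} is an arc of $\partial\Omega$ in $Q$ which joins the two end gates and meets them only at its endpoints. It is \emph{direct} if it winds around $z$ in the sense of $c$, and \emph{retrograde} otherwise.

\begin{prop}\label{prop:coil}
There is $m_0\in\bN$ with the following property. A set which is minimal on a coil with at least $m_0$ turns has at most one crossing, and this crossing is direct. In case {\rm(b)} any $m_0>\diam D/(\pi\rho)$ will do.
\end{prop}

\begin{proof}
Replacing $b$ by $-b$ and $\Omega$ by its complement reverses all curves, so we may assume $\eps=1$. Suppose that $\beta$ is a retrograde crossing of a coil $Q$ with $m$ turns. It does not touch the inner side, because there it would have the direction of $c$ and hence follow $c$. Let $U$ be the part of $Q$ between the inner side and $\beta$. Then $U$ lies on the right of $\beta$, while $\Omega$ lies on its left. We show that $m$ is bounded.

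\emph{Case} (b). Passing from $\Omega$ to $\Omega\cup U$ removes $\beta$ from the boundary and adds at most the two end gates. With $r=|q-z|$, minimality gives
\[
0\le2\len g-\len\beta-\int_{U\setminus\Omega}b\le2\len g-\len\beta+\int_U\frac1r .
\]
The unit radial field has divergence $1/r$ and is tangent to the gates. Its flux through $c$ is $\int_O1/r\ge2\pi\rho$. Therefore $\int_U1/r\le\len\beta-2\pi\rho m$, and $m\le\len g/(\pi\rho)$.

\emph{Case} (a). Choose $r_1<\min(r_0,\rho)$ such that $O$ meets every disc of radius $r_1$ in a cap. Let $\Delta_s$ be the disc of radius $s$ about a point of $Q$ whose distance from the end gates exceeds $r_1$. Then \eqref{eq:free} holds in $\Delta_{r_1}$. Comparing $\Omega$ with $\Omega\cup\Delta_s$ and with $\Omega\setminus\Delta_s$, averaging, and letting $s\to r_1$, we get
\[
\Per(\Omega;\Delta_{r_1})\le\pi r_1+\pi r_1^2\sup|b|<3.6\,r_1 .
\]
A component of $\partial\Omega\cap\Delta_{r_1}$ which meets $\Delta_{r_1/10}$ has length at least $1.8\,r_1$. So there is at most one such component. Let $\widehat U$ be the union of $U$ and the preimage of $O$. It follows that $\widehat U\cap\Delta_{r_1/10}$ is a cap for the field $-b$.

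Now suppose that there are such sets $\widehat U$ for arbitrarily large $m$. After deck transformations the coils exhaust the strip. By the compactness of the set of caps, a subsequence of the $\widehat U$ converges in $L^1_{loc}$. The limit meets every disc of radius $r_1/10$ centred in the strip in a cap for $-b$. Let $Z_0\subseteq\bR^2$ be its projection. Then $O\subseteq Z_0\subseteq D$, and $Z_0$ is locally a countable union of caps for $-b$, one from each sheet.

Apply Prop.~\ref{prop:min} to $-b$, $Z_0$ and $Z_1=D$. The component of the minimizer which contains $O$ has as its outer boundary a counterclockwise cycle of $-b$. Its reverse is a clockwise cycle of $b$ enclosing $O$. This contradicts (a).

So there are no retrograde crossings once $m\ge m_0$. The crossings are finite in number, as $\partial\Omega$ has finite length in $Q$. Suppose there are at least two, and take two adjacent ones. In the rectangle between them, the rest of $\partial\Omega$ does not connect the two end gates. Hence a path in this rectangle joins the two crossings without meeting $\partial\Omega$ in between. Such a path lies entirely in $\Omega$ or entirely outside $\Omega$. This forces the two crossings to have opposite directions, a contradiction.
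\end{proof}

\section{Symbolic Dynamics}\label{sec:sym}

We return to a field \eqref{eq:field}.

\begin{defin}
The $k$-th bump is \emph{active} at the energy $E$ if $B_k$ has a cycle of that energy. It is \emph{accessible} if there are two rays $R_k^+$ and $R_k^-$ such that
\begin{enumerate}
\item each starts on $\partial D_k$ and lies in a supporting line of $D_k$;
\item $D_k$ is on the left of $R_k^+$ and on the right of $R_k^-$;
\item neither meets the interior of any $D_l$.
\end{enumerate}
\end{defin}

Accessibility depends only on the sets $D_l$. Two accessible bumps need not be visible from each other.

\begin{prop}\label{prop:access}
\begin{enumerate}
\item Every $D_k$ which meets the boundary of $\conv\bigcup_lD_l$ is accessible. In particular, at least two bumps are accessible.
\item If no line meets three of the $D_l$, then all bumps are accessible.
\item Let the $D_l$ be discs with oriented boundaries. Suppose that, for all $k\ne l$, the oriented common tangent segment from $\partial D_k$ to $\partial D_l$ meets no third disc. Then all bumps are accessible.
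\end{enumerate}
\end{prop}

\begin{proof}
A supporting line of $D_k$ which misses all interiors provides both rays. For 1, take a supporting line of the convex hull, and note that the extreme points of the hull cannot all lie in one $D_k$. For 2, take a common supporting line of $D_k$ and some other $D_l$.

For 3, consider the tangent rays of $D_k$ which point along the orientation of $\partial D_k$, parametrized by their directions. Those meeting $\inter D_l$ form an open arc $I_l$ shorter than a half circle. Its endpoints correspond to two common tangent segments. One of these is the oriented one, and which one it is depends only on whether the two orientations agree.

Suppose that the $I_l$ cover the circle. Choose a minimal subcover and call its discs the screen. Its arcs are cyclically ordered. On the overlap of two consecutive arcs the same disc is always hit first, and it obstructs one tangent segment of the disc behind it. There are as many overlaps as discs, and each disc has at most one obstructed segment. So each disc of the screen is behind one of its neighbours and in front of the other, and the obstructed endpoints are either all initial or all terminal. It follows that all discs of the screen have the same orientation. Thus both outer tangent segments of any two of them miss all other discs. Consequently, if $K$ is the convex hull of some discs of the screen, then every disc which meets $K$ is contained in $K$.

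Let $D'$ be a disc of the screen containing an extreme point of the convex hull of the screen, and let $K$ be the convex hull of the other discs of the screen. Then $D'\not\subseteq K$. If $K$ were disjoint from $D_k$, a half circle of rays would miss $K$, and these cannot all meet $D'$. So $D_k\subseteq K$. But $D'$ is in front of another disc of the screen, so it meets $K$, and $D'\subseteq K$. This contradiction yields one of the two rays. The other is obtained by reversing all orientations.
\end{proof}

\begin{rem}
In \cite{KSS}, $D_k$ is the smallest disc containing $\supp B_k$; orient it like its outermost circular orbit. The first condition of general position says that certain corridors $\conv(A_{k,l}\cup B_{l,k})$ miss the other supports. Such a corridor contains the oriented common tangent segment from $\partial D_k$ to $\partial D_l$. Indeed, the points of tangency are endpoints of the arcs $A_{k,l}$ and $B_{l,k}$ if the orientations agree, and interior points of these arcs otherwise. So by Prop.~\ref{prop:access}(3), general position implies that all bumps are accessible.
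\end{rem}

In every active bump we fix an outer cycle $(c_k,z_k)$, with enclosed region $O_k$ and sign $\eps_k$. A \emph{visit} of a trajectory to an active bump is a maximal open interval during which it stays in $\inter D_k$. For a finite visit which avoids $z_k$, let $2\pi w$ be the change of the polar angle about $z_k$, measured in the sense of $c_k$. So $w\in\bR$ is the number of revolutions.

Given $C,j\in\bN$, let $P_{k,j}\subset\Sigma_E$ be the set of initial points of finite visits to $D_k$ with
\[
|w-(2C+1)j|<C+\tfrac12 .
\]
These sets are pairwise disjoint. For a set $\cA$ of active bumps and $N\in\bN$, our Poincar\'e section is the union $P$ of the $P_{k,j}$ with $(k,j)\in\cA_N:=\cA\times\{1,\dots,N\}$. Let $p$ be the first return map of $P$. At points where all iterates $p^i$, $i\in\bZ$, are defined, the coding map $h$ records the labels of the sets containing them. It satisfies $h\circ p=\sigma\circ h$, where $\sigma$ is the shift on $\cA_N^\bZ$.

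\begin{thm}\label{thm:main}
Let $B$ be a multi-bump field and $E>0$. Suppose that the set $\cA$ of bumps which are active and accessible has at least two elements. Then there are $C\in\bN$ and $\ell>0$ with the following properties.
\begin{enumerate}
\item Let $(k_i,m_i)_{i\in\bZ}$ be any sequence with $k_i\in\cA$ and integers $m_i>2C$. There is a trajectory which avoids all $O_k$ and has visits $v_i$, $i\in\bZ$, in this order, such that
\begin{itemize}
\item $v_i$ is a visit to $D_{k_i}$ with $|w-m_i|\le C$;
\item all other visits have $|w|\le C$;
\item the length between the beginnings of $v_i$ and $v_{i+1}$ is at most $\ell m_i$.
\end{itemize}
For a periodic sequence the trajectory can be chosen closed.
\item For every $N$ there is a compact set $\Lambda\subset P$ on which $p$ is a homeomorphism and $h:\Lambda\to\cA_N^\bZ$ is continuous and surjective. The return time is continuous on $\Lambda$ and at most $\ell(2C+1)N/\sqrt{2E}$.
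\item If all bumps are tame and the cycles are those of Lemma~\ref{lem:outer}(2), then $C$ and $\ell$ can be chosen independently of $E$.
\end{enumerate}
\end{thm}

If all bumps are active and accessible, the choice $N=1$ gives the full shift on the $n$ bumps. Without any assumption on the position we obtain the following.

\begin{cor}\label{cor:entropy}
Let $B$ be any multi-bump field.
\begin{enumerate}
\item Suppose that each bump has a simple closed trajectory of energy $E$, as is the case for all small $E$. Then for every $M\ge2$ some Poincar\'e map of $\Phi_E$ is, on a compact invariant set, semi-conjugated to the full shift on $M$ symbols. Moreover $h_{top}(\Phi_E)>0$.
\item If all bumps are tame, there is $c>0$ with $h_{top}(\Phi_E)\ge c\sqrt E$ for all small $E$. If they are rotationally symmetric, this holds for all $0<E\le\min_kE^\circ(B_k)$.
\end{enumerate}
\end{cor}

\begin{proof}
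The remark on small $E$ is Lemma~\ref{lem:exist}. By Prop.~\ref{prop:access}(1) we have $|\cA|\ge2$. The full shift on $M$ symbols is a factor of the one on $\cA_M$. For $N=1$ the map $p|_\Lambda$ has entropy at least $\log|\cA|$, and the flow on the compact set $\Phi_E(\bR,\Lambda)$ is a suspension of it. By Abramov's formula \cite{Ab}, the entropy of a suspended measure is that of the base measure divided by the mean return time. The variational principle therefore gives
\[
h_{top}(\Phi_E)\ge\frac{\log|\cA|}{\ell(2C+1)}\sqrt{2E}.
\]
The second assertion now follows from part 3 of the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $k\in\cA$ let $a_k$ be the initial point of $R_k^+$, and define the gates of the $k$-th bump by the ray from $z_k$ through $a_k$. Choose one $m_0$ which works in Prop.~\ref{prop:coil} for all $k\in\cA$. Let $\rho$ be the minimum of $\dist(z_k,c_k)$ over the active bumps.

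We first consider a cyclic sequence $(k_i,m_i)_{i\in\bZ/s\bZ}$ with
\begin{equation}\label{eq:cyclic}
k_i\in\cA,\qquad k_{i+1}\ne k_i,\qquad m_i\ge m_0 ,
\end{equation}
and construct an annulus $S$ for it.

Let $G$ be a closed square containing all $D_l$ in its interior. For distinct $k,l\in\cA$ fix a chord $s_{kl}=s_{lk}$ of $G$ whose line strictly separates $D_k$ from $D_l$. This chord may run through other bumps. Define a closed path $\Gamma_{kl}$ as follows:
\begin{enumerate}
\item start at $a_k$ and follow $R_k^+$ to $\partial G$;
\item follow $\partial G$ counterclockwise to the endpoint of $s_{kl}$ at which $\partial G$ leaves the side of $D_k$;
\item follow $s_{kl}$ to its other endpoint;
\item follow $\partial G$ counterclockwise to $R_k^-$;
\item follow $R_k^-$ backwards to $\partial D_k$, and then $\partial D_k$ counterclockwise to $a_k$.
\end{enumerate}
If the arc in step 2 or 4 would be a point, we take a full circuit instead. The path $\Gamma_{kl}$ avoids $\inter D_k$ and turns only to the left. The polar angle about $z_k$ increases strictly along it.

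With $k=k_i$, form the closed path
\[
\Gamma_i:=\Gamma_{k\,k_{i-1}}\cdot(\partial D_k)^{m_i}\cdot\Gamma_{k\,k_{i+1}}\cdot(\partial D_k)^{m_i},
\]
where $(\partial D_k)^m$ stands for $m$ counterclockwise circuits starting at $a_k$. The $i$-th \emph{block} is the disc swept out by the segments from $z_k$ to $\Gamma_i$. Formally, it is the cone over the parameter circle of $\Gamma_i$, mapped to the plane by
\[
\pi(t,\lambda)=z_k+\lambda\big(\Gamma_i(t)-z_k\big),\qquad0\le\lambda\le1 .
\]
It is flat except at its apex, and it contains a covering of $D_k$ branched over $z_k$. In particular it contains two coils with $m_i$ turns each, whose outer sides are the two paths $(\partial D_k)^{m_i}$.

Glue the $i$-th block to the next one along their sides over $s_{k_ik_{i+1}}$, for every $i$. Near such a side the two blocks lie over opposite sides of the chord. The result is a compact annulus $S$, flat away from the apices. We call the direction of increasing $i$ forward, and the two boundary curves of $S$ the left and the right \emph{wall}.

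The walls consist of pieces of the $\partial D_k$, of the rays and of $\partial G$, and $S$ is locally convex along them. At the ends of a chord this holds because the two angles add up to the angle of $G$. Moreover:
\begin{quote}
$(*)$\quad Near each point of a wall, $S$ is a countable intersection of half-planes whose boundary lines are trajectories there, in both directions.
\end{quote}
Indeed, $b$ vanishes on the rays and near $\partial G$. Where the wall follows $\partial D_k$, including the initial points of the rays, $S$ locally contains $D_k$. So $b$ vanishes locally on the supporting lines of $S$.

Remove the apices from $S$ and attach thin open collars beyond the walls. This gives a flat surface $S'$. Let
\begin{align*}
Z_0&:=\text{left collar}\ \cup\bigcup_{\eps_k=1}\pi^{-1}(O_k),&
S'\setminus Z_1&:=\text{right collar}\ \cup\bigcup_{\eps_k=-1}\pi^{-1}(O_k),
\end{align*}
where $k$ runs through all active bumps. By $(*)$, and because the $c_k$ are trajectories, Prop.~\ref{prop:min} applies. Let $\Omega$ be a minimizer. It is minimal on every coil of $S$ and on every subcoil.

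Let $N_i$ be the union of the two coils of the $i$-th block and the disc over $\overline{O_{k_i}}$ in this block. It is a band which joins the two walls. The $i$-th \emph{bridge} is the closed part of $S\setminus\bigcup_k\pi^{-1}(O_k)$ between $N_i$ and $N_{i+1}$. As a surface over the plane it depends only on $(k_i,k_{i+1})$.

\begin{lem}\label{lem:length}
There is $L$, independent of the sequence \eqref{eq:cyclic}, such that $\partial\Omega$ has length at most $L$ in each turn and in each bridge. In the situation of Theorem~\ref{thm:main}(3), $L$ is independent of $E$.
\end{lem}

\begin{proof}
Let $V$ be a turn or a bridge, and $Y:=\bigcup_{\eps_k=1}\pi^{-1}(D_k)$. The set $(\Omega\setminus V)\cup(Y\cap V)$ is admissible, and so
\[
\len(\partial\Omega\cap V)\le\len\partial V+\Per(Y;\inter V)+\int_V(1_\Omega-1_Y)\,b .
\]
The integral is at most $\int_V|b|$, and there are only finitely many types of $V$. This proves the first assertion.

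For the second, note that the number of sheets of $V$ is bounded by the winding numbers of the paths $\Gamma_{kl}$, which do not depend on $E$. The boundary $\partial V$ consists of fixed pieces of the walls, at most four gates, and lifts of the $c_k$. The $c_k$ are convex, hence not longer than $\partial D_k$. The integrand vanishes outside the $D_k$. Over $D_k\setminus O_k$ it is at most $1/|q-z_k|$, by (b), and this function has integral at most $2\pi\diam D_k$ over $D_k$.
\end{proof}

\begin{lem}\label{lem:orbit}
The boundary $\partial\Omega$ has a component $\gamma=\alpha_1\eta_1\cdots\alpha_s\eta_s$ with the following properties. The closed trajectory $\pi\circ\gamma$ avoids all $O_k$. The arc $\alpha_i$ lies over $\inter D_{k_i}$, makes exactly $m_i$ revolutions about $z_{k_i}$ in the sense of $c_{k_i}$, and has length at most $Lm_i$. The arc $\eta_i$ has length at most $L_1:=(4m_0+1)L$.
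\end{lem}

\begin{proof}
Suppose that a component of $\partial\Omega$ touches a wall. By the proof of $(*)$ it then coincides locally with a supporting line of $S$. Since it stays in $S$, it runs along the wall. So it is the whole wall, and the wall is straight. This is impossible, because the walls have corners.

Thus the oriented boundary of $\Omega\cap S$ consists of $\partial\Omega$ and the left wall, the latter traversed backwards. Hence $\partial\Omega$ represents the forward generator of $H_1(S)\cong\bZ$. A simple closed curve in an annulus has class $0$ or $\pm1$, so some component $\gamma$ has class $1$. It avoids the open sets $\pi^{-1}(O_k)$. If it touched the boundary of one of them, it would have the direction of $c_k$ there and would project onto $c_k$. This is excluded, since $\gamma$ meets the bands $N_i$ of two different bumps.

So $\gamma$ can pass through $N_i$ only by crossing one of the two coils. A direct crossing passes $N_i$ forwards in one coil and backwards in the other. By Prop.~\ref{prop:coil} each coil has at most one crossing, and this crossing is direct. As the net number of forward passages is $1$, there is exactly one passage. Call it $\alpha_i$. It has the stated properties, by Lemma~\ref{lem:length} and because it avoids the walls.

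Let $\eta_i$ be the arc between $\alpha_i$ and $\alpha_{i+1}$. It stays in the $i$-th bridge and the four adjacent coils, and it crosses none of these coils. If it went $m_0$ turns deep into one of them, it would have to come back. It would then cross a subcoil with $m_0$ turns in both directions, contradicting Prop.~\ref{prop:coil}. So $\eta_i$ lies in one bridge and $4m_0$ turns, and Lemma~\ref{lem:length} applies.
\end{proof}

We can now treat periodic sequences in part 1 of the theorem. Put
\begin{equation}\label{eq:const}
C:=m_0+\Big\lceil\frac{L_1}{\pi\rho}\Big\rceil,\qquad\ell:=2L+3L_1 .
\end{equation}
An arc of length $\lambda$ outside $O_k$ makes at most $\lambda/(2\pi\rho)$ revolutions about $z_k$. Since consecutive indices in \eqref{eq:cyclic} differ, the visit containing $\alpha_i$ is part of $\eta_{i-1}\alpha_i\eta_i$. So it satisfies $|w-m_i|\le C-m_0$. Every other visit is part of some $\eta_i$ and has $|w|\le C$.

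Given a periodic sequence with $m_i>2C$, insert a term $(l,m_0)$ with $l\in\cA\setminus\{k_i\}$ wherever $k_i=k_{i+1}$. The new sequence satisfies \eqref{eq:cyclic}, and the visits belonging to inserted terms have $|w|\le C$. The length between the beginnings of $v_i$ and $v_{i+1}$ is at most $Lm_i+Lm_0+3L_1\le\ell m_i$. So $\pi\circ\gamma$ is the required closed trajectory.

For arbitrary sequences we pass to a limit. Suppose that a trajectory meets $\partial D_k$ at a point where its tangent line misses $\inter D_k$. Then it follows this line throughout a neighbourhood of $D_k$. At any other point of $\partial D_k$ it crosses the boundary, which is locally a Lipschitz graph over the normal line of the trajectory. Such a crossing persists under perturbation, and its time varies continuously. This has two consequences for a convergent sequence of trajectories avoiding the $O_k$.
\begin{enumerate}
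\item[(i)] Every finite visit of the limit trajectory is a limit of visits, and the numbers $w$ converge.
\item[(ii)] A limit of visits of bounded length with $w\ge1$ is a visit. Indeed, the limit arc lies in $D_k$ and is not straight, so it meets $\partial D_k$ only at its endpoints.
\end{enumerate}
Approximate the given sequence by periodic ones which agree with it for $|i|\le j$, where $j\to\infty$. Parametrize the corresponding closed trajectories so that $v_0$ begins at time $0$. Along a subsequence the initial points converge, and so do the entry and exit times of each $v_i$. By (ii) the limits are visits $v_i$ with the required properties. Each has length at least $2\pi\rho$, so their entry times tend to $\pm\infty$ as $i\to\pm\infty$. Hence all other visits of the limit are finite, and by (i) they have $|w|\le C$. This proves part 1.

For part 2, let $\Lambda$ be the set of initial points of $v_0$, taken over all trajectories which have the properties of part 1 for some sequence with $m_i=(2C+1)j_i$ and $1\le j_i\le N$. The orbit of such a point meets $P$ exactly at the beginnings of the $v_i$, and the $i$-th intersection lies in $P_{k_i,j_i}$. So $p$ maps $\Lambda$ bijectively onto itself, the return time obeys the stated bound, and $h$ is surjective by part 1.

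Now take any sequence of points of $\Lambda$. Along a subsequence the points, their codes, and the entry and exit times of each $v_i$ converge. By (i) and (ii), the limit point belongs to $\Lambda$ and has the limit code and the limit times. Therefore $\Lambda$ is compact, and $h$, $p$ and the return time are continuous on it.

Finally, in the situation of part 3 the numbers $1/\rho$, $m_0$ and $L$ are bounded independently of $E$, by Lemma~\ref{lem:outer}(2), Prop.~\ref{prop:coil} and Lemma~\ref{lem:length}. By \eqref{eq:const} the same holds for $C$ and $\ell$. \qed

\section{Conclusion and further remarks}\label{sec:concl}

One simple closed trajectory in each bump is enough for positive entropy, whatever the shape and position of the bumps. For prescribed itineraries we needed the closed trajectories to be simple and the bumps to be accessible. Neither assumption can be omitted. In both examples $E=\frac12$.

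\begin{ex}[Closed trajectories which are not simple]
The figure eight $\Gamma(t)=(\cos t,-\frac12\sin2t)$ is vertical only at $(\pm1,0)$, and there it points downwards. Its curvature vanishes on both branches through the double point, so it is a Lipschitz function on the image of $\Gamma$. Extend it to a Lipschitz function on $\bR^2$. Multiply this by a cut-off function with values in $[0,1]$ which equals $1$ on $\Gamma$ and is supported in the $\eta$-neighbourhood of $\Gamma$. The resulting $b$ is bounded independently of $\eta$, and $\Gamma$ is a closed trajectory.

Fix a small $\theta>0$, and consider a piece of trajectory whose direction stays within $\theta$ of $e_2=(0,1)$. It is a graph $x(y)$. Away from $(\pm1,0)$ it is uniformly transversal to $\Gamma$, so there it meets $\supp b$ in a set of length $O(\eta)$. Near $(1,0)$ we have $b\le0$, so $x(y)$ is convex, whereas $\Gamma$ is a uniformly concave graph. There the length is $O(\sqrt\eta)$. The same holds near $(-1,0)$ with the signs reversed. So the total deflection is $O(\sqrt\eta)$, which is less than $\theta/4$ for small $\eta$.

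Let $D_1$ be a disc containing this bump, and put a second copy in $D_2=D_1+\lambda e_2$. For large $\lambda$, a trajectory passing from $D_1$ to $D_2$ points within $\theta/2$ of $e_2$ between the discs. It then points within $\theta$ of $e_2$ at all times. So no bounded trajectory ever passes from $D_1$ to $D_2$.
\end{ex}

\begin{ex}[A bump which cannot be reached]
We construct smooth rotationally symmetric active bumps in disjoint discs $D_0,\dots,D_n$ for which Theorem~\ref{thm:main}(1) is false if $\cA$ is replaced by the set of all bumps.

Let $n$ be large, $R=3n/(2\pi)$ and $\delta=R^{-1/2}$. Let $D_0$ be the disc of radius $R-2$ about the origin, and let $D_j$ be the unit disc about $q_j=Re^{2\pi ij/n}$, $1\le j\le n$. Put
\[
b_0(q)=\delta^2f(|q|-R),\qquad b_j(q)=\delta^2g(|q-q_j|)+g_0(|q-q_j|).
\]
Here $f,g,g_0\ge0$ are smooth and independent of $n$. We take $\supp f\subseteq[-3,-2]$ with $\int f>1$, and $\supp g_0\subset(0,\frac14)$ with $\max rg_0(r)>1$. The function $g$ is nonincreasing, constant near $0$, and has support $[0,1]$. For large $n$ every bump has a circular trajectory. Moreover all cycles of $b_j$, $j\ge1$, lie within distance $\frac14$ of $q_j$, as one sees from the curvature at their farthest points.

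Define $V$ on $(-\infty,0]$, up to a constant, by
\[
V'(y)=f(y)+\frac13\int_\bR g\big(\sqrt{x^2+y^2}\big)\,dx-1 .
\]
It has slope $-1$ for $y\le-3$ and is convex on $[-2,0]$. Its maximum $e_0$ on $[-3,-2]$ is attained at an interior point. Take $g$ so large that $V(-\frac12)>e_0$. For $e_0<e<V(-\frac12)$, the part of the level set $\frac12u^2+V(y)=e$ in $\{y<-\frac12\}$ is a regular closed curve surrounding $[-3,-2]\times\{0\}$. Its period for the equation $y''=-V'(y)$ tends to infinity as $e\to e_0$. So the period has nonzero derivative on some interval of values $e$.

Write $q=(R+y)e^{ix/R}$. Let $\delta u$ be the angle from the counterclockwise tangent of the circle through $q$ to the velocity, counted positively outwards. Trajectories with $|\delta u|<\pi/2$ satisfy
\[
\frac{dy}{dx}=(1+\delta^2y)\tan\delta u,\qquad
\delta\,\frac{du}{dx}=\delta^2-\frac{(1+\delta^2y)\,b}{\cos\delta u}.
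\]
This system has period $3$ in $x$ and preserves the area form $\cos(\delta u)\,dy\wedge du$. On compact subsets of $\{y<-\frac13\}$ its period map is
\[
(y,u)\mapsto(y,u)+3\delta\,\big(u,-V'(y)\big)+O(\delta^2)
\]
in every $C^r$ norm. In terms of $e$ and the corresponding angle variable $\varphi$ it reads
\[
(\varphi,e)\mapsto\big(\varphi+\delta\,\omega(e)+O(\delta^2),\ e+O(\delta^2)\big),\qquad\omega'\ne0 .
\]
By area preservation, every closed curve going around this annulus meets its image. Moser's small twist theorem \cite[Thm.~3]{Mo} states that such a map has, for small $\delta$, an invariant graph $e=e(\varphi)$.

The interior of this curve generates an open invariant solid torus $T\subset\Sigma_E$. Points move by $O(\delta)$ during one period. So $T$ lies over $\{|q|<R-\frac13\}$ and contains all points with $u=0$ and $-3\le y\le-2$. In particular, a trajectory in $T$ makes less than half a revolution about $z_j$ for $j\ge1$.

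Outside $T$, the visits to $D_0$ have bounded length. Otherwise there would be a nonempty compact invariant set over $D_0$ which is disjoint from $T$. At a point of this set farthest from the origin, the trajectory is tangent to a circle about the origin and bends towards its centre. Since $b\ge0$, this means $u=0$ and $f(y)>0$. So this point lies in $T$, a contradiction.

Hence a trajectory which avoids $O_0$ and makes sufficiently many revolutions during one visit to $D_0$ never revolves around the cycle of another bump.
\end{ex}

Two points remain open. Our Poincar\'e section differs from the one in \cite{KSS}: it counts revolutions only up to the error $C$, whereas in the symmetric case each revolution is recorded. Also, for bumps which are not tame we have proved that the entropy is positive at all small energies, but not that it is at least $c\sqrt E$.

\begin{thebibliography}{KSS}
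\bibitem[Ab]{Ab} L.~M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.
\bibitem[ABM]{ABM} L. Asselle, G. Benedetti, M. Mazzucchelli, \emph{Minimal boundaries in Tonelli Lagrangian systems}, arXiv:1705.02488.
\bibitem[BK]{BK} S.~V. Bolotin, V.~V. Kozlov, \emph{Topological approach to the generalized $n$-centre problem}, Russian Math. Surveys \textbf{72} (2017), 451--478.
\bibitem[CL]{CL} L. Caffarelli, R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001), 1403--1441.
\bibitem[CMP]{CMP} G. Contreras, L. Macarini, G.~P. Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004), 361--387.
\bibitem[KK]{KK} M. Klein, A. Knauf, \emph{Classical Planar Scattering by Coulombic Potentials}, Springer, 1992.
\bibitem[KSS]{KSS} A. Knauf, F. Schulz, K.~F. Siburg, \emph{Positive topological entropy for multi-bump magnetic fields}, Nonlinearity \textbf{26} (2013), 727--743; arXiv:1208.5437.
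\bibitem[KS]{KS} A. Knauf, M. Seri, \emph{Symbolic dynamics of magnetic bumps}, arXiv:1612.03670.
\bibitem[Ma]{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem[Mi]{Mi} J.~A.~G. Miranda, \emph{Positive topological entropy for magnetic flows on surfaces}, arXiv:math/0606740.
\bibitem[Mo]{Mo} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.
\bibitem[Sch]{Sch} F. Schulz, \emph{Symbolic dynamics and scattering theory for localized magnetic fields}, Dissertation, TU Dortmund, 2013.
\bibitem[Ta]{Ta} I.~A. Ta\u{\i}manov, \emph{Closed extremals on two-dimensional manifolds}, Russian Math. Surveys \textbf{47} (1992), 163--211.
\end{thebibliography}

\end{document}
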